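\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde O}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\ww}{w_{\max}}
\newcommand{\pp}{p_{\max}}
\newcommand{\wt}{w_{\mathrm{tot}}}
\newcommand{\pt}{p_{\mathrm{tot}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Solving Knapsack for All Capacities via Shared Proximity}
\author{Claude}
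\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster pseudopolynomial algorithms for \emph{0-1 Knapsack}. Recent algorithms based on proximity are fast when the maximum item weight $\ww$ is small. However, they handle one capacity at a time, and a small number of heavy items spoils their bounds. In terms of the \emph{total} weight $\wt$, the standard bound is $O(\wt^{3/2})$, and for all capacities up to $t$ it is $O(n+t\ww)$ (Kellerer and Pferschy 2004; Axiotis and Tzamos 2019). We improve both by polynomial factors:
\begin{itemize}
\item 0-1 Knapsack can be solved, for all capacities at once, in $\tO(\wt^{4/3})$ time.
\item Any $L$ consecutive capacities can be solved in $\tO(n+\ww^2+L\sqrt{\ww})$ time. If every item has at least $\ww$ copies, the time drops to $\tO(n+\ww^2+L)$.
\end{itemize}
Consequently, in the $\tO(n+\ww^2)$ bound of Bringmann and of Jin (2024), one may replace $\ww$ by any threshold $\theta$ such that the items heavier than $\theta$ weigh at most $\theta^{3/2}$ in total.

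The algorithms are deterministic and do not use fast $(\min,+)$-convolution. They cut the greedy order into blocks, each of which limits how much an optimal solution can change beyond it. This lets nearby capacities share one short dynamic programming table for all distant items.
\end{abstract}

\section{Introduction}

An instance of \emph{0-1 Knapsack} has $n$ items, with weights $w_i\in\Z^+$ and profits $p_i\in\Z^+$, and a capacity $t$. The task is to find the largest profit of a set of items whose weights sum to at most $t$. In \emph{Bounded Knapsack}, each of $n$ item types also has a multiplicity, given in binary. We write $\ww$ and $\wt$ for the maximum and the sum of the weights, and $\pp$ and $\pt$ for those of the profits.

Bellman's dynamic program \cite{Bel57} takes $O(nt)$ time. Much recent work replaces $t$ by $\ww$, using the \emph{proximity} of an optimal solution to the greedy one \cite{EW20,PRW21}. Jin \cite{Jin23} combined proximity with additive combinatorics and obtained the bounds $\tO(n+\ww^{2.5})$ and $\tO(n\ww^{1.5})$. The first exponent was lowered to $2.4$ by Chen, Lian, Mao, and Zhang \cite{CLMZ24}, and to $2$ by Bringmann \cite{Bri24} and Jin \cite{Jin24}. This year, Alman and Vassilevska Williams \cite{AV26} gave a truly subquadratic algorithm for $(\min,+)$-convolution. The reductions of Zhou \cite{Zho26} and of Chen, Mao, and Zhang \cite{CMZ26} turn such algorithms into $\tO(n+\ww^{\rho})$-time algorithms for Knapsack with $\rho<2$. To our knowledge, the exponents $\rho$ obtained so far exceed $1.9$.

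These algorithms give up two features of Bellman's. His table contains the answer for \emph{every} capacity up to $t$, and hence the whole trade-off between weight and profit. His algorithm also pays no more for a heavy item than for a light one. The two features are related: heavy items leave many possible residual capacities for the light items. This suggests two questions.

\begin{center}
\textit{Question 1: How fast can 0-1 Knapsack be solved in terms of the total weight $\wt$?}

\textit{Question 2: How fast can it be solved for $L$ consecutive capacities?}
\end{center}

Ideally the dependence on $\wt$ and on $L$ would be near-linear. This holds for two easier problems. Subset Sum takes $\tO(\wt)$ time by FFT \cite{KX19}, and Unbounded Knapsack takes $\tO(n+\ww^2+t)$ time for all capacities up to $t$ \cite{DMZ23}. For 0-1 Knapsack the known bounds are as follows.

\paragraph*{Total weight.}
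All items of one weight can be added to a table in linear time \cite{KP04,AT19}. There are at most $\sqrt{2\wt}$ distinct weights, so $O(\wt^{3/2})$ time suffices. We know of no better stated bound, even for one capacity.

\paragraph*{Many capacities.}
The same method solves all capacities up to $t$ in $O(n+t\ww)$ time. One could try to use the subquadratic algorithms instead. Suppose that they solve $\ww$ consecutive capacities in $\ww^\rho$ time. Repeating them then costs $\ww^{\rho-1}$ per capacity. Combining this with Bellman's algorithm for the heavy items gives $\wt^{2-1/\rho}$ for Question 1. For $\rho>1.9$, these bounds exceed $\ww^{0.9}$ and $\wt^{1.47}$.

\subsection{Our contribution}

Our main result lowers the exponent in Question 1 to $4/3$.

\begin{theorem}\label{thm:main}
A deterministic algorithm solves 0-1 Knapsack for all capacities $0,1,\dots,\wt$ in total time
\[ O\big(\wt^{4/3}\log^{2/3}\wt\big). \]
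The same task can also be solved deterministically in time
\[ O\big(\wt\sqrt{\ww}\,\log\wt\big). \]
\end{theorem}

Since $\wt\le n\ww$, the second bound solves every capacity within the $\tO(n\ww^{1.5})$ time that \cite{Jin23} spends on one. Exchanging the roles of weight and profit gives the following.

\begin{corollary}\label{cor:profit}
A deterministic algorithm solves 0-1 Knapsack in $O(\pt^{4/3}\log^{2/3}\pt)$ time.
\end{corollary}

For Question 2 we reduce the cost per capacity to $\tO(\sqrt{\ww})$, and further when items have several copies.

\begin{theorem}\label{thm:interval}
Consider Bounded Knapsack with $n$ item types, each of multiplicity at least $\mu\ge1$. A deterministic algorithm solves any $L$ consecutive capacities in total time
\[ \tO\big(n+\ww^2+L+L\sqrt{\ww/\mu}\big). \]
In particular, for 0-1 Knapsack the time is $\tO(n+\ww^2+L\sqrt{\ww})$.
\end{theorem}

Thus $\ww^{3/2}$ consecutive capacities can be solved within the bound of \cite{Bri24,Jin24} for a single one. For $\mu\ge\ww$ the dependence on $L$ is optimal up to logarithmic factors, which extends the $\tO(n+\ww^2+t)$ bound of \cite{DMZ23} to finite multiplicities.

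Theorem~\ref{thm:interval} also gives a bound for one capacity in which $\ww$ is replaced by a smaller parameter. Let $w_*$ be the least integer $\theta\ge1$ such that the items heavier than $\theta$ have total weight at most $\theta^{3/2}$. Then $w_*\le\min\{\ww,\lceil\wt^{2/3}\rceil\}$, and $w_*$ can be as small as $\ww^{2/3}$.

\begin{corollary}\label{cor:outliers}
A deterministic algorithm solves 0-1 Knapsack in $\tO(n+w_*^2)$ time.
\end{corollary}

\paragraph*{What remains open.}
We do not reach the natural goals of $\tO(\wt)$ time for Question 1 and, when $\mu=1$, $\tO(n+\ww^2+L)$ time for Question 2. The first would imply the $\tO(n\ww)$ bound asked for in \cite{Jin24}. Our worst case has about $\sqrt{\ww}$ items with distinct weights of order $\ww$, and there we only match Bellman's algorithm. We also do not lower the exponent $\rho$ for one capacity. Corollary~\ref{cor:outliers} improves on $\ww^\rho$ when $w_*\le\ww^{0.95}$, but not when $w_*$ is close to $\ww$.

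\subsection{Technical overview}

Sort the items by decreasing efficiency $p_i/w_i$. The greedy solution is a prefix of this order, and the first item after it is the \emph{break item}.

\paragraph*{Proximity behind a buffer.}
The subset sums of $\Theta(\sqrt{\ww})$ distinct weights contain a long arithmetic progression \cite{Sar94,SV06,CFP21}. Following Erd\H{o}s and S\'ark\"ozy \cite{ES90}, Jin \cite{Jin23} used this to find equal-weight exchanges. Chen, Lian, Mao, and Zhang \cite{CLMZ24} showed that such a set of items next to the break item acts as a buffer: the items beyond it on which the optimal and greedy solutions differ have small total weight. We call such a set a \emph{shield}. We use two properties of shields. A shield works for every position of the break item outside it. Also, the bound it gives is at most twice its own weight, which matters when most items are much lighter than $\ww$.

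\paragraph*{Sharing tables between capacities.}
This is the new step. Cut the sorted list into blocks, each with $O(\sqrt{\ww})$ distinct weights and each containing a shield. Consider all capacities whose break item lies in a given run of $\lambda$ blocks. Call this run, together with the $\lambda$ blocks on either side, the \emph{core}. The lightest block on each side shields everything outside the core. So one table for the outside items serves all these capacities, and its length is only about the \emph{average} weight of a block in the core.

Now halve the run and recurse. At each step $O(\lambda)$ blocks leave the core and must be added to the table, which is a factor $\lambda$ shorter than the weight of the core. The two factors cancel, so each level of the recursion costs $O(\wt\sqrt{\ww})$. Passing a table for the complement down a recursion tree is a folklore device. What makes it effective here is that proximity keeps the table short.

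\paragraph*{Heavy items and short intervals.}
At most $\wt^{1/3}$ items are heavier than $\wt^{2/3}$. Once the other items have been solved for all capacities, we add these one at a time, which gives the exponent $4/3$. For an interval of capacities, we run the recursion only on the blocks that contain its break items. We start it from $O(\log n)$ tables, each computed by a variant of the partitions in \cite{Bri24,Jin24}.

\subsection{Further related works}

For one capacity, He and Xu \cite{HX24} obtain $\tO(n^{3/2}\min\{\ww,\pp\})$ time, and Bringmann, D\"urr, and Polak \cite{BDP24} obtain $\tO(n+t\sqrt{\pp})$ time. The latter bound resembles ours, but needs small profits. Seddighin and Seddighin \cite{SS26} improve Bellman's algorithm on all instances by a factor of nearly $\log\log n$. Vaughn \cite{Vau26} simplifies the near-quadratic algorithm, and we use his explicit form of an additive-combinatorial tool. Subset Sum with small items is now solvable in almost linear time \cite{JM26}.

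\subsection{Paper organization}

Section~\ref{sec:prelim} fixes notation and states the results we import. Section~\ref{sec:prox} develops shields and short tables. Section~\ref{sec:all} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:profit}. Section~\ref{sec:interval} proves Theorem~\ref{thm:interval} and Corollary~\ref{cor:outliers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

We write $[k]=\{1,\dots,k\}$. All intervals consist of integers, and logarithms are to base two. The notation $\tO$ hides factors polylogarithmic in $n+\ww+L$. We work on a word RAM where each input number fits in a word, and we assume $\wt\ge2$. For an item set $X$, let $w(X)$ and $p(X)$ be its total weight and profit, and let $\caS(X)=\{w(Y):Y\subseteq X\}$.

Our algorithms compute values of the function
\[ f(s)=\max\{p(X):X\subseteq[n],\ w(X)=s\}, \]
where $\max\emptyset=-\infty$. We call $s$ \emph{attainable} if $f(s)>-\infty$. The computation of $f$ will work for profits of either sign.

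If the profits are positive and $t<\wt$, an optimal solution for capacity $t$ has weight in $(t-\ww,t]$, since otherwise another item would fit. So the answers for the capacities in $[t_1,t_2]$ are obtained as running maxima of $f$ on $[t_1-\ww,t_2]$. Capacities $t\ge\wt$ and the value $f(\wt)$ are trivial. We describe only the computation of values. An optimal set for any one capacity can be recovered with back pointers.

\subsection{Adding items of equal weight}

A \emph{group} is a set $Y$ of items of the same weight $v$. Let $P_Y(j)$ be the sum of its $j$ largest profits. A group is \emph{prepared} if the values $P_Y(0),\dots,P_Y(|Y|)$ are stored in an array. \emph{Adding} $Y$ to an array $T$ produces the array
\[ T'[x]=\max_{0\le j\le|Y|}\big(T[x-jv]+P_Y(j)\big). \]
Arrays are indexed by intervals, and entries outside the interval are read as $-\infty$.

\begin{lemma}[\cite{KP04,AT19}]\label{lem:smawk}
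Given an array $T$ of length at most $H$ and a prepared group $Y$, the entries of $T'$ on any interval of length at most $H$ can be computed in $O(H)$ time.
\end{lemma}
\begin{proof}
The function $P_Y$ is concave. Extend it to a concave function on $\Z$, with slopes outside $[0,|Y|]$ so steep that an illegal $j$ gives a smaller value than any legal one. For each residue modulo $v$ in the output interval, consider the matrix $T[y]+P_Y((x-y)/v)$. Its rows are the output indices $x$ with this residue, and its columns are the input indices $y$ with this residue and with $T[y]>-\infty$. By concavity it is totally monotone, so SMAWK \cite{SMAWK} finds its row maxima in time linear in the number of rows and columns. A row without a legal entry gets the value $-\infty$. Over all residues there are at most $2H$ rows and columns.
\end{proof}

\subsection{Progressions in subset sums}

A \emph{homogeneous progression} is a set of consecutive multiples of a positive integer. We use two results that produce one.

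\begin{theorem}[Conlon, Fox, and Pham \cite{CFP21}]\label{thm:cfp}
For some absolute constant $c\ge1$, the subset sums of any set of at least $c\sqrt N$ distinct integers from $[N]$ contain a homogeneous progression with $N$ terms.
\end{theorem}

\begin{theorem}[{Vaughn \cite[Section 2.3]{Vau26}}]\label{thm:multi}
Let $A$ be a multiset of $r\ge1$ integers from $[N]$, each value occurring at most $\mu$ times. If $r^2\ge512\mu N\lceil\log 2r\rceil$, then the subset sums of $A$ contain a homogeneous progression with $2N$ terms, all at most $128\mu N^2/r$.
\end{theorem}

Theorem~\ref{thm:multi} describes the progression constructed in the proof of Vaughn's subset-sum intersection theorem, which builds on Bringmann and Wellnitz \cite{BW21}. It is not needed for Theorem~\ref{thm:main}.

\section{Proximity for many capacities}\label{sec:prox}

The exchange arguments in the first two subsections are adapted from \cite{PRW21,Jin23,CLMZ24}. We prove them in the form needed for sharing tables.

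\subsection{Greedy prefixes and exchanges}

Number the items so that $p_1/w_1\ge\dots\ge p_n/w_n$. For $0\le s<\wt$, let $G_s=[k]$ be the longest prefix of weight at most $s$, and call $k+1$ the \emph{break item} of $s$. For attainable $s$, let $X_s$ be the set of weight $s$ and profit $f(s)$ whose indicator vector is lexicographically largest. Since $0\le s-w(G_s)<\ww$,
\begin{equation}\label{eq:balance}
w(G_s\setminus X_s)\ \le\ w(X_s\setminus G_s)\ <\ w(G_s\setminus X_s)+\ww .
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $A\subseteq[n]\setminus X_s$ and $B\subseteq X_s$, and suppose every item of $A$ precedes every item of $B$. Then $\caS(A)\cap\caS(B)=\{0\}$.
\end{lemma}
\begin{proof}
Suppose that nonempty sets $A'\subseteq A$ and $B'\subseteq B$ have equal weight. Each item of $A'$ is at least as efficient as each item of $B'$, so $p(A')\ge p(B')$. Then $(X_s\setminus B')\cup A'$ has weight $s$ and profit at least $f(s)$, and is lexicographically larger than $X_s$. This is a contradiction.
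\end{proof}

\subsection{Shields}

\begin{definition}
An item set $S$ is \emph{$H$-rich} if $\caS(S)$ contains a homogeneous progression with $\ww+1$ terms, all at most $H$. It is an \emph{$H$-shield} if each of its subsets with at least $|S|/2$ items is $H$-rich. A \emph{shield} is a set that is an $H$-shield for some $H$.
\end{definition}

Subset sums of $S$ lie in $[0,w(S)]$. Hence every shield $S$ is a $w(S)$-shield and satisfies $w(S)\ge\ww$. Put $\ell=\lceil\log 2n\rceil$.

\begin{lemma}\label{lem:make}
\begin{enumerate}[(i)]
\item Any $2\lceil c\sqrt{\ww+1}\rceil$ items with distinct weights form a shield.
\item Suppose $S$ consists of $\mu$ items of each of $\delta$ distinct weights, where $\delta^2\mu\ge2048\,\ell\,\ww$. Then $S$ is a $(256\ww^2/\delta)$-shield.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Theorem~\ref{thm:cfp} with $N=\ww+1$. In part (ii), a subset of $r\ge\delta\mu/2$ items satisfies $r^2\ge512\mu\ww\ell$ and $r\le n$. Theorem~\ref{thm:multi} with $N=\ww$ gives a progression with $2\ww\ge\ww+1$ terms, all at most $128\mu\ww^2/r\le256\ww^2/\delta$.
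\end{proof}

The next lemma is the argument of Erd\H{o}s and S\'ark\"ozy \cite{ES90}, as used in \cite{Jin23}.

\begin{lemma}\label{lem:hit}
If $S$ is $H$-rich and $A$ is an item set with $\caS(A)\cap\caS(S)=\{0\}$, then $w(A)<H$.
\end{lemma}
\begin{proof}
Let the progression in $\caS(S)$ be $z-\ww d,\dots,z-d,z$, where $d$ divides $z$ and $\ww d\le z\le H$. Suppose $w(A)\ge H$. Choose $A'\subseteq A$ of maximum weight subject to $d\mid w(A')$ and $w(A')\le z$. Then $w(A')\le z-\ww d$, since otherwise $w(A')$ would be a positive term of the progression. So $w(A\setminus A')\ge\ww d$, and $A\setminus A'$ contains at least $d$ items. Two of the $d+1$ prefix sums of $d$ such items agree modulo $d$. This gives a nonempty subset of $A\setminus A'$ whose weight is divisible by $d$ and at most $\ww d$. Adding it to $A'$ contradicts the choice of $A'$.
\end{proof}

\begin{lemma}[Proximity behind a shield]\label{lem:shield}
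Let $S$ be an $H$-shield, and let $s<\wt$ be attainable.
\begin{enumerate}[(a)]
\item If $S\subseteq G_s$, then $A=\{i<\min S: i\notin X_s\}$ has weight less than $H$.
\item If $S\cap G_s=\emptyset$, then $A=\{i>\max S: i\in X_s\}$ has weight less than $H+\ww$.
\end{enumerate}
\end{lemma}
\begin{proof}
At least one of $S\cap X_s$ and $S\setminus X_s$ is $H$-rich. In each case below we apply Lemma~\ref{lem:exchange} and then Lemma~\ref{lem:hit}.

(a) If $S\cap X_s$ is $H$-rich, then $w(A)<H$, because $A$ is unselected and precedes $S\cap X_s$. Otherwise $S\setminus X_s$ is $H$-rich. It precedes $X_s\setminus G_s$, so $w(X_s\setminus G_s)<H$. Since $A\subseteq G_s\setminus X_s$, the claim follows from \eqref{eq:balance}.

(b) If $S\setminus X_s$ is $H$-rich, then $w(A)<H$, because $A$ is selected and follows $S\setminus X_s$. Otherwise $S\cap X_s$ is $H$-rich. It follows $G_s\setminus X_s$, so $w(G_s\setminus X_s)<H$. Since $A\subseteq X_s\setminus G_s$, the claim follows from \eqref{eq:balance}.
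\end{proof}

\subsection{Short tables}

Let $\caT$ be a set of attainable weights.

\begin{definition}
A \emph{table} for an item set $U$ is an array $T$ in which each finite entry $T[x]$ is the profit of some subset of $U$ of weight $x$. It \emph{captures} $\caT$ if $T[w(X_s\cap U)]\ge p(X_s\cap U)$ for all $s\in\caT$. The set $U$ is \emph{$H$-stable for $\caT$ around} a set $G$ if
\[ w\big((X_s\sd G)\cap U\big)\le H\qquad\text{for all } s\in\caT. \]
\end{definition}

A table for $[n]$ that captures $\caT$ has $T[s]=f(s)$ for all $s\in\caT$, and has $T[s]=-\infty$ for all unattainable $s$. The table for $\emptyset$ with the single entry $T[0]=0$ captures every $\caT$.

\begin{lemma}[Extension]\label{lem:extend}
Let $U$ be $H$-stable for $\caT$ around $G$. Suppose we are given a table for $U_0\subseteq U$ that captures $\caT$, a partition of $U\setminus U_0$ into prepared groups $Y_1,\dots,Y_g$, and the numbers $w(G\cap U_0)$ and $w(G\cap Y_j)$. Then a table for $U$ that captures $\caT$ can be computed in $O((g+1)(H+1))$ time.
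\end{lemma}
\begin{proof}
Let $U_j=U_0\cup Y_1\cup\dots\cup Y_j$, and let $K_j$ be the set of integers within distance $H$ of $w(G\cap U_j)$. Since $U_j\subseteq U$, stability gives $w(X_s\cap U_j)\in K_j$ for all $s\in\caT$. Restrict the given table to $K_0$. For $j=1,\dots,g$, add $Y_j$ by Lemma~\ref{lem:smawk} with output interval $K_j$. The result is a table for $U_j$, because $Y_j$ is disjoint from $U_{j-1}$. It captures $\caT$ by induction, because $P_{Y_j}(|X_s\cap Y_j|)\ge p(X_s\cap Y_j)$.
\end{proof}

\section{All capacities}\label{sec:all}

\subsection{Blocks and cores}

Let $M$ be an interval of items. A \emph{$\Delta$-blocking} of $M$ is a partition into nonempty consecutive intervals $B_1,\dots,B_m$, called \emph{blocks}, such that
\begin{itemize}
\item every block has at most $\Delta$ distinct weights, and
\item each of $B_1,\dots,B_{m-1}$ contains a shield.
\end{itemize}
Set $B_j=\emptyset$ for $j\notin[m]$. In $O(n\log n)$ time we split each block into at most $\Delta$ prepared groups and compute the weight of every prefix of $[n]$.

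A \emph{dyadic interval} has the form $I=[a,b]$, where $\lambda=b-a+1$ is a power of two that divides $b$. We consider only dyadic intervals that meet $[m]$. For such an $I$, define its \emph{core}, its \emph{outside}, and its \emph{radius} by
\[ C(I)=B_{a-\lambda}\cup\dots\cup B_{b+\lambda},\qquad U(I)=[n]\setminus C(I),\qquad H(I)=\frac{2\,w(C(I))}{\lambda}. \]
Let $G(I)$ be the set of items preceding $C(I)$. Let $\caT(I)$ be the set of attainable $s<\wt$ whose break item lies in $B_a\cup\dots\cup B_b$. If $I'$ is a half of $I$, then $C(I')\subseteq C(I)$ and $\caT(I')\subseteq\caT(I)$.

We call $I$ \emph{guarded} if both of the following hold:
\begin{itemize}
\item no item precedes $C(I)$, or $[a-\lambda,a-1]\subseteq[m-1]$;
\item no item follows $C(I)$, or $[b+1,b+\lambda]\subseteq[m-1]$.
\end{itemize}

\begin{lemma}[Shared proximity]\label{lem:shared}
If $I$ is guarded, then $U(I)$ is $H(I)$-stable for $\caT(I)$ around $G(I)$.
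\end{lemma}
\begin{proof}
Fix $s\in\caT(I)$. Let $W^-$ be the total weight of $B_{a-\lambda},\dots,B_{a-1}$, and let $W^+$ be that of $B_{b+1},\dots,B_{b+\lambda}$.

Suppose some item precedes $C(I)$. Then each of $B_{a-\lambda},\dots,B_{a-1}$ contains a shield, so the lightest of these $\lambda$ blocks contains a shield $S$ with $w(S)\le W^-/\lambda$. This shield precedes the break item of $s$, so $S\subseteq G_s$. By Lemma~\ref{lem:shield}(a), the items that precede $C(I)$ and are missing from $X_s$ weigh at most $W^-/\lambda$.

Similarly, if some item follows $C(I)$, then one of $B_{b+1},\dots,B_{b+\lambda}$ contains a shield $S$ with $w(S)\le W^+/\lambda$ and $S\cap G_s=\emptyset$. By Lemma~\ref{lem:shield}(b), the items of $X_s$ that follow $C(I)$ weigh at most $w(S)+\ww\le2w(S)\le2W^+/\lambda$.

These two sets of items make up $(X_s\sd G(I))\cap U(I)$, and $W^-+2W^+\le2w(C(I))$.
\end{proof}

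\subsection{The recursion}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{Solve}(I,T)$, where $T$ is a table for $U(I)$ that captures $\caT(I)$}
\label{alg:solve}
\eIf{$I=\{j\}$}{
 Add the groups of $C(I)$ to $T$ by Lemma~\ref{lem:extend}, with $G=G(I)$ and $H=3w(C(I))$\;
 Report the resulting entry at $s$ for every $s$ whose break item lies in $B_j$\;
}{
 \For{each half $I'$ of $I$ that meets $[m]$}{
  Obtain $T'$ by adding the groups of $C(I)\setminus C(I')$ to $T$ by Lemma~\ref{lem:extend}, with $G=G(I')$ and $H=H(I')$\;
  $\textsc{Solve}(I',T')$\;
 }
}
\end{algorithm}

\begin{lemma}\label{lem:recursion}
Fix a $\Delta$-blocking of $M$. Let $\caI$ be a family of disjoint dyadic intervals of length at most $2m$. Suppose that they and all their dyadic subintervals meeting $[m]$ are guarded. Suppose also that, for each $I\in\caI$, we have a table for $U(I)$ that captures $\caT(I)$. Then in time
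\[ O\big(\Delta\cdot w(M)\cdot\log 2m\big) \]
we can compute $f(s)$ for every $s$ whose break item lies in a block $B_j$ with $j\in\bigcup\caI$.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:solve} on each $I\in\caI$.

\emph{Correctness.} We have $U(I')\setminus U(I)=C(I)\setminus C(I')$ and $\caT(I')\subseteq\caT(I)$. By Lemmas~\ref{lem:shared} and~\ref{lem:extend}, $T'$ is a table for $U(I')$ that captures $\caT(I')$. At a leaf we have $H(I)=2w(C(I))$, so $[n]$ is $3w(C(I))$-stable for $\caT(I)$ around $G(I)$. The last extension therefore gives a table for $[n]$ that captures $\caT(I)$, and the reported values are correct.

\emph{Running time.} Each group lies entirely inside or entirely outside the prefix $G$ in use. So the numbers needed by Lemma~\ref{lem:extend} are available in constant time each.

Consider the step from $I$ to a half $I'$ of length $\lambda$. The two cores span $6\lambda$ and $3\lambda$ block indices, so at most $3\lambda\Delta$ groups are added. The step costs
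\[ O\big(\lambda\Delta\,(H(I')+1)\big)=O\big(\Delta\,(w(C(I'))+\lambda)\big). \]
Each block lies in the cores of at most three dyadic intervals of length $\lambda$. At most $\lceil m/\lambda\rceil$ such intervals meet $[m]$, and $\lambda\le m\le w(M)$. So all steps with a given $\lambda$ cost $O(\Delta\,w(M))$ together. There are $O(\log 2m)$ values of $\lambda$. Finally, a leaf $I$ adds at most $3\Delta$ groups and costs $O(\Delta\,w(C(I)))$, and these costs also sum to $O(\Delta\,w(M))$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the second bound first. Sort the items, which takes $O(n\log n)\le O(\wt\log\wt)$ time. Let $M=[n]$ and $\Delta=2\lceil c\sqrt{\ww+1}\rceil$. Scan the items in order, and close the current block as soon as it has $\Delta$ distinct weights. Any remaining items form the last block. By Lemma~\ref{lem:make}(i), this is a $\Delta$-blocking.

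Every dyadic interval $[a,b]$ that meets $[m]$ is guarded. Indeed, if an item precedes its core, then $a-\lambda\ge2$, and $a\le m$ always holds. If an item follows its core, then $b+\lambda\le m-1$.

Let $I_0$ be the shortest dyadic interval containing $[m]$. Then $U(I_0)=\emptyset$, so Lemma~\ref{lem:recursion} applies to $\caI=\{I_0\}$ with the trivial table. It computes $f(s)$ for all $0\le s<\wt$ in $O(\wt\sqrt{\ww}\log\wt)$ time.

For the first bound, let $\theta=\lceil(\wt/\log\wt)^{2/3}\rceil$. Run the algorithm above on the items of weight at most $\theta$. At most $\wt/\theta$ items remain. Add each of them by Bellman's update $T'[x]=\max\{T[x],T[x-w_i]+p_i\}$ on $[0,\wt]$. This computes $f$ in total time
\[ O\big(\wt\sqrt\theta\log\wt+\wt^2/\theta\big)=O\big(\wt^{4/3}\log^{2/3}\wt\big). \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profit}]
The computation of $f$ did not use the signs of the profits. Apply it to the items with weights $p_i$ and profits $-w_i$. For each $q\le\pt$, this gives the least original weight of a set with original profit exactly $q$. Return the largest $q$ for which this weight is at most $t$.
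\end{proof}

\section{An interval of capacities}\label{sec:interval}

When the interval is much shorter than $\wt$, we cannot afford to start the recursion at the root. We first show how to compute the table for a given core directly.

\subsection{A table for the outside of one core}

The next lemma adapts the partitions of Bringmann \cite{Bri24} and Jin \cite{Jin24} to an interval of possible break items.

\begin{lemma}\label{lem:outside}
Let $C=[\alpha+1,\beta]$ be an interval of items, and let $\caT$ be the set of attainable $s<\wt$ whose break item lies in $C$. A table for $[n]\setminus C$ that captures $\caT$ can be computed in $\tO(n+\ww^2)$ time.
\end{lemma}
\begin{proof}
For an item $i\le\alpha$, define its \emph{rank} as the number of items of weight $w_i$ in $[i,\alpha]$. Let $\nu(i)$ be the largest power of two not exceeding the rank. Let $\delta(i)\in[\ww]$ be the number of weights that occur at least $\nu(i)$ times in $[i,\alpha]$. All these values can be found in one scan from $\alpha$ down to $1$. For a power of two $\nu$ and an integer $0\le j\le\log\ww$, let
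\[ Z_{\nu,j}=\{i\le\alpha:\ \nu(i)=\nu,\ 2^j\le\delta(i)<2^{j+1}\}. \]

Suppose $Z=Z_{\nu,j}$ is nonempty. Every weight in $Z$ is counted by $\delta(\min Z)$, so $Z$ has fewer than $2^{j+1}$ distinct weights. We claim that
\begin{equation}\label{eq:part}
w\big((X_s\sd[\alpha])\cap Z\big)\le4096\,\ell\,\ww^2/2^j\qquad\text{for all } s\in\caT.
\end{equation}
\begin{itemize}
\item \textbf{Case 1:} $4^j\nu<2048\,\ell\,\ww$. The ranks in $Z$ lie in $[\nu,2\nu-1]$, so $Z$ has at most $\nu$ items of each weight. Hence $w(Z)\le2^{j+1}\nu\ww$, which is within the bound \eqref{eq:part}.
\item \textbf{Case 2:} $4^j\nu\ge2048\,\ell\,\ww$. The interval $[\max Z,\alpha]$ contains $\nu$ items of each of $2^j$ weights. By Lemma~\ref{lem:make}(ii), these form a $(256\ww^2/2^j)$-shield. The shield lies in $G_s$, and every item of $Z$ other than $\max Z$ precedes it. By Lemma~\ref{lem:shield}, the left side of \eqref{eq:part} is at most $256\ww^2/2^j+2\ww$. This suffices because $2^j\le\ww$.
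\end{itemize}

Partition the items $i>\beta$ in the same way, with $[\beta+1,i]$ in place of $[i,\alpha]$. The same two bounds hold, now by part (b) of Lemma~\ref{lem:shield}.

Let $V_j$ be the union of the at most $2\ell$ parts with index $j$, over both sides and all $\nu$. Then $V_j$ splits into $O(\ell\,2^j)$ groups. By \eqref{eq:part}, the set $\bigcup_{j'\ge j}V_{j'}$ is $(2^{14}\ell^2\ww^2/2^j)$-stable for $\caT$ around $[\alpha]$. Start from the trivial table and add the sets $V_j$ in decreasing order of $j$, using Lemma~\ref{lem:extend}. Each $j$ costs $O(\ell^3\ww^2)$ time, and preparing all the groups takes $\tO(n)$ time.
\end{proof}

\subsection{Starting the recursion in the middle}

As explained in Section~\ref{sec:prelim}, Theorem~\ref{thm:interval} follows from the next lemma.

\begin{lemma}\label{lem:interval}
Given $n$ item types, each of multiplicity at least $\mu$, the values of $f$ on any $L$ consecutive integers can be computed in $\tO(n+\ww^2+L+L\sqrt{\ww/\mu})$ time.
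\end{lemma}
\begin{proof}
We may assume that the interval is $[t_1,t_2]\subseteq[0,\wt-1]$, where $\wt$ counts all copies. Sort the types by efficiency, and regard the copies of each type as consecutive items. Let $M$ be the interval of items from the break item of $t_1$ to the break item of $t_2$, inclusive. Then $w(M)\le L+2\ww$.

\emph{Step 1: bounding the number of items.} We use the standard $\ell_1$-proximity bound \cite{EW20,PRW21}, in the form of \cite[Lemma 3.2]{Jin23}: two multisets on $[N]$ that have no common positive subset sum, and whose sums differ by less than $N$, have at most $2N$ elements together. With Lemma~\ref{lem:exchange} and \eqref{eq:balance}, it gives $|X_s\sd G_s|\le2\ww$. Lemma~\ref{lem:exchange}, applied to single items, also shows that $X_s$ contains a prefix of the items of each weight.

Hence, for attainable $s\in[t_1,t_2]$, an item before $M$ belongs to $X_s$ unless it is among the last $2\ww$ items of its weight before $M$. Likewise, an item after $M$ is not in $X_s$ unless it is among the first $2\ww$ items of its weight after $M$. Fix and remove all other items outside $M$, shifting the target weights and the profits accordingly. This preserves $M$, the break items, and the values we want. The remaining $O(\ww^2+L)$ items can be listed in $\tO(n+\ww^2+L)$ time. From now on we work with this 0-1 instance, and $\ell$ refers to its number of items. We keep the original $\ww$ as the bound on the weights.

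\emph{Step 2: blocks.} Let $\delta=\lceil\sqrt{2048\,\ell\,\ww/\mu}\,\rceil$. The interval $M$ is a sequence of runs, each consisting of copies of one type. Every run except possibly the first and the last has at least $\mu$ items. Append whole runs to the current block until it has $\delta$ weights with at least $\mu$ items each, and then close it. Any remaining runs form the last block.

Every closed block contains a shield by Lemma~\ref{lem:make}(ii). Before a block receives its final run, it has at most $\delta-1$ weights with at least $\mu$ items, and at most one other weight, which comes from the first run of $M$. So this is a $\Delta$-blocking $B_1,\dots,B_m$ of $M$ with $\Delta=\delta+1$.

\emph{Step 3: the inner blocks.} Call a dyadic interval $[a,b]$ of length $\lambda$ \emph{interior} if $[a-\lambda,b+\lambda]\subseteq[m-1]$. Interior intervals are guarded, and their dyadic subintervals are interior. Let $\caI$ be the family of maximal interior intervals. They are disjoint and cover $[2,m-2]$.

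The parent of $[a,b]\in\caI$ is not interior, so $a\le3\lambda$ or $b\ge m-3\lambda$. Thus $\caI$ has $O(1)$ intervals of each length, and $|\caI|=O(\ell)$. For each $I\in\caI$, apply Lemma~\ref{lem:outside} with $C=C(I)$. Then apply Lemma~\ref{lem:recursion} to $\caI$. This computes $f(s)$ for every $s$ whose break item lies in $B_2\cup\dots\cup B_{m-2}$, in time $\tO(\ww^2+L+\Delta\,w(M))$.

\emph{Step 4: the end blocks.} At most three blocks remain. Let $B=[\alpha+1,\beta]$ be one of them, and apply Lemma~\ref{lem:outside} with $C=B$. Suppose $s$ is attainable and its break item lies in $B$. Then $0\le s-w([\alpha])<w(B)$. For every set $U\supseteq[n]\setminus B$, we have $s-w(B)\le w(X_s\cap U)\le s$. So $w(X_s\cap U)$ lies within distance $w(B)$ of $w([\alpha])$. Restrict the table to this range, and add the at most $\Delta$ groups of $B$ by Lemma~\ref{lem:smawk}, always with this range as the output interval. As in the proof of Lemma~\ref{lem:extend}, the final table captures every such $s$. The additions take $O(\Delta\,w(B))$ time.

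Finally, $\Delta\,w(M)=\tO\big((1+\sqrt{\ww/\mu})(L+\ww)\big)$, so the total time is as claimed.
\end{proof}

\subsection{Heavy items}

\begin{proof}[Proof of Corollary~\ref{cor:outliers}]
Find $\theta=w_*$ by binary search, and call an item \emph{heavy} if its weight exceeds $\theta$. The heavy items weigh at most $\theta^{3/2}$ in total. So there are at most $\sqrt\theta$ of them, and $\ww\le\theta^{3/2}$.

We may assume $t<\wt$. An optimal solution then has weight in $(t-\theta^{3/2},t]$. If we remove any subset of its heavy items, the weight still lies in $K=(t-2\theta^{3/2},t]$. Apply Lemma~\ref{lem:interval} with $\mu=1$ to the other items and the interval $K$. This takes $\tO(n+\theta^2+\theta^{3/2}\sqrt\theta)$ time. Then add the heavy items one at a time by Bellman's update, keeping only the entries in $K$. This takes $O(\sqrt\theta\cdot\theta^{3/2})$ time. The largest entry of the final table is the optimal profit.
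\end{proof}

\end{document}
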